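# Interpolant existence is undecidable for Quine's fluted fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluted fragment FL of first-order logic is decidable and has the finite model property. We show that it is undecidable whether a valid fluted implication has a fluted Craig interpolant. Four variables in the input suffice, and this is optimal: with three the problem is decidable. The undecidability extends to every logic between FL and the adjacent fragment with equality and counting. Existence of uniform interpolants is $\Sigma^0_2$-complete already for two-variable inputs. Finally, satisfiability of $m$-variable fluted sentences is $(m-2)$-NExpTime-complete for every $m\ge3$. The best previous lower bound was $\lfloor m/2\rfloor$-NExpTime.

## 1. Introduction

Several decidable fragments of first-order logic restrict the order in which variables occur in atoms. In increasing order of expressive power for sentences, the main ones are the ordered fragment, the fluted (equivalently, forward) fragment, and the adjacent fragment [2, 3].

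Schmidt and Yin [14] study how to eliminate second-order quantifiers and compute uniform interpolants at the bottom of this hierarchy. Yin has also shown that the ordered fragment has uniform interpolation (see the account in [6]). We ask how much of this programme can be carried out above the ordered fragment.

### Previous results

*Craig interpolation.* Bednarczyk and Jaakkola [2] refuted Purdy's claim that FL has Craig interpolation. Ten Cate and Comer [5] showed that, under natural closure assumptions, no decidable extension of FL has it. What remains is to decide whether a given implication has an interpolant.

Jung and Wolter [7] proved this problem decidable for the guarded and two-variable fragments. Undecidability is known for two-variable logics with two built-in equivalence relations [16], and for related separation problems with counting [8]. Those logics lack the finite model property. To my knowledge, the problem was open for the fluted, forward and adjacent fragments.

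*Uniform interpolation.* Existence of uniform interpolants is undecidable for equality-free two-variable logic [9] and for fragments containing basic hybrid logic [17]. FL contains neither logic.

*Complexity.* Let $\mathrm{FL}^m$ be the $m$-variable part of FL. Pratt-Hartmann, Szwast and Tendera [12] proved that its satisfiability problem is $\lfloor m/2\rfloor$-NExpTime-hard and, for $m\ge3$, in $(m-2)$-NExpTime. These bounds differ for every $m\ge5$. They are still the best listed in the July 2026 overview in [6].

### New results

An *interpolant* for sentences $\varphi,\psi$ is a sentence $\chi$ over their shared predicates with $\varphi\models\chi\models\psi$. We do not restrict its number of variables. AFC denotes the adjacent fragment with equality and counting quantifiers.

**Theorem A.**

1. From a tiling system one can compute $\varphi,\psi\in\mathrm{FL}^4$ with $\varphi\models\psi$ such that:
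   - if the system does not tile the plane, then $\varphi,\psi$ have an interpolant in FL;
   - if it does, then they have no interpolant even in AFC.

   Hence interpolant existence is r.e.-complete for FL, and undecidable for every logic between FL and AFC.
2. For $\varphi,\psi\in\mathrm{FL}^3$, the existence of an interpolant in FL is decidable in elementary time.

Part 1 covers the forward fragment, the adjacent fragment, and FL with equality or counting.

A *uniform $\Sigma$-interpolant* of $\varphi\in\mathrm{FL}$ is a fluted $\Sigma$-consequence of $\varphi$ that entails every fluted consequence $\psi$ of $\varphi$ with $\mathrm{sig}(\varphi)\cap\mathrm{sig}(\psi)\subseteq\Sigma$.

**Theorem B.** Given $\varphi\in\mathrm{FL}^2$ and unary predicates $\bar X$, it is $\Sigma^0_2$-complete to decide whether $\varphi$ has a uniform $(\mathrm{sig}(\varphi)\setminus\bar X)$-interpolant. It is $\Sigma^0_2$-hard to decide whether $\exists\bar X\varphi$ has a first-order equivalent.

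**Theorem C.** For every $m\ge3$, satisfiability for $\mathrm{FL}^m$ is $(m-2)$-NExpTime-complete.

The lower bound in Theorem C also holds for the $m$-variable adjacent fragment, which contains $\mathrm{FL}^m$.

## 2. Preliminaries

Signatures are finite and relational, with positive arities. Equality is absent unless stated otherwise.

The sets $\mathrm{FL}^{[k]}$, for $k\ge0$, are defined simultaneously. The set $\mathrm{FL}^{[k]}$ contains $\top$ and all atoms $p(x_j,x_{j+1},\dots,x_k)$. It is closed under Boolean connectives, and it contains $\exists x_{k+1}\eta$ for each $\eta\in\mathrm{FL}^{[k+1]}$. We put $\mathrm{FL}=\mathrm{FL}^{[0]}$. The sentences using only $x_1,\dots,x_m$ form $\mathrm{FL}^m$. Entailment in FL is decidable [12].

Following [3], define $\mathrm{AFC}^{[k]}$ in the same way, with these changes.

- Atoms have the form $p(x_{i_1},\dots,x_{i_r})$ with all $i_j\le k$ and $|i_{j+1}-i_j|\le1$. The predicate $p$ may be equality.
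- For $\eta\in\mathrm{AFC}^{[k+1]}$, the formula $\exists^{\ge n}x_{k+1}\eta$ belongs to $\mathrm{AFC}^{[l]}$ for all $l\ge k$.

We put $\mathrm{AFC}=\mathrm{AFC}^{[0]}$.

**Convention.** Suppose $\eta$ is quantifier-free and every atom in it is applied to a contiguous block $x_i,\dots,x_j$. Then $\forall x_1\cdots\forall x_k\,\eta$ is equivalent to an $\mathrm{FL}^k$ sentence. To see this, split $\eta$ into clauses and move each literal to just after the quantifier of its last variable. We treat such sentences as fluted, and we rename variables for readability.

Fix a signature $\Sigma$. A *$\Sigma$-bisimulation* between two structures is a relation between tuples of equal length such that:

- the empty tuples are related;
- related tuples satisfy the same $\Sigma$-atoms on their suffixes;
- any one-element extension on either side can be matched on the other.

By induction on formulas, $\Sigma$-bisimilar structures satisfy the same $\mathrm{FL}(\Sigma)$ sentences.

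For $k$-tuples $\bar a,\bar b$, possibly in different structures, write $\bar a\sim\bar b$ if for every $0\le j\le k$ their prefixes of length $j$ satisfy the same $\Sigma$-formulas of $\mathrm{FL}^{[j]}$. This is an equivalence relation. The next lemma is standard; compare [2, 7].

**Lemma 1.**

(a) If $\bar a\sim\bar b$, then $a_i\cdots a_j\sim b_i\cdots b_j$ for all $i\le j$. In particular, corresponding blocks satisfy the same $\Sigma$-predicates.

(b) In $\omega$-saturated structures, if $\bar a\sim\bar b$, then for every $c$ there is $d$ with $\bar ac\sim\bar bd$.

(c) Suppose no $\chi\in\mathrm{FL}(\Sigma)$ satisfies both $\varphi_0\models\chi$ and $\varphi_1\models\neg\chi$. Then $\varphi_0$ and $\varphi_1$ have $\omega$-saturated models with the same $\mathrm{FL}(\Sigma)$-theory.

*Proof.* (a) Raising all variable indices by one maps $\mathrm{FL}^{[j]}$ into $\mathrm{FL}^{[j+1]}$.

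(b) If a $\Sigma$-formula $\eta\in\mathrm{FL}^{[k+1]}$ holds of $\bar ac$, then $\exists x_{k+1}\eta$ holds of $\bar b$. Such formulas $\eta$ are closed under conjunction, so saturation gives $d$.

(c) By compactness, $\varphi_1$ has a model satisfying all $\mathrm{FL}(\Sigma)$-consequences of $\varphi_0$. By compactness again, the $\mathrm{FL}(\Sigma)$-theory of this model is consistent with $\varphi_0$. Take $\omega$-saturated elementary extensions. ∎

## 3. Undecidability with four variables

A *tiling system* is a finite nonempty set $T$ with relations $H,V\subseteq T^2$. A *tiling* is a map $\tau$ from $\mathbb Z^2$ or $\mathbb N^2$ to $T$ such that, for all $i,n$,
$$(\tau(i,n),\tau(i,n+1))\in H,\qquad(\tau(i,n),\tau(i+1,n))\in V.$$
We call $i$ the row and $n$ the column. By compactness, $\mathbb Z^2$ can be tiled iff $\mathbb N^2$ can. Non-tileability is r.e.-complete [1].

In the reduction, the columns of the grid will be $\sim$-classes. A shared predicate $G$ is meant to say "same row". The fluted axioms do not make $G$ transitive, nor do they make horizontal and vertical steps commute. We recover the rows one at a time, using the diagonal point of column $n$ as a test for membership in row $n$.

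### 3.1 The sentences

Let $\mathcal X=\{Z,P\}\cup\{T_t:t\in T\}$. The sentence $\varphi$ has private unary predicates $X$ and $X'$ for each $X\in\mathcal X$. Informally, $Z$ is row $0$, $P$ is the diagonal, and $X'$ is $X$ moved up one row.

The shared signature $\Sigma$ consists of:

- a unary predicate $O$;
- binary predicates $R,R_1,R_2,G,E$, and $S_t$ for $t\in T$;
- predicates $D_{X,k}$ of arity $k+1$, for $X\in\mathcal X$ and $k\in\{1,2,3\}$.

Let $\varphi$ be the conjunction of the following axioms. Free variables are universally quantified, in the order $x,y$ or $a,x_1,\dots,x_k$.

**(A1)** $\exists u\big[\forall x(R(u,x)\to Z(x))\wedge\exists v\big(R_1(u,v)\wedge\exists x(R_2(v,x)\wedge Z'(x)\wedge\neg Z(x))\big)\big]$.

**(A2)** For each $X$ and $k$, writing $\pi$ for $\bigwedge_{1\le j<k}G(x_j,x_{j+1})$:
$$Z(a)\wedge\pi\to\big(D_{X,k}(a,\bar x)\leftrightarrow X(x_k)\big),$$
$$Z'(a)\wedge\pi\to\big(D_{X,k}(a,\bar x)\leftrightarrow X'(x_k)\big).$$

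**(A3)** $Z(x)\wedge Z(y)\to G(x,y)$, and $G(x,y)\to(Z(x)\leftrightarrow Z(y))$.

**(A4)** $\exists x(O(x)\wedge Z(x))$, and $O(x)\to(P(x)\leftrightarrow Z(x))$.

**(A5)** $P'(x)\to\exists y(G(x,y)\wedge P(y))$.

**(A6)** $G(x,y)\wedge P(x)\wedge P'(y)\to E(x,y)$, and $E(x,y)\to G(x,y)\wedge(P(x)\leftrightarrow P'(y))$.

**(A7)** $G(x,y)\to\bigvee_tT_t(x)$, and $G(x,y)\wedge P(y)\to(S_t(x,y)\leftrightarrow T_t(x))$ for each $t$.

**(A8)** $\neg(T'_s(x)\wedge T_t(x))$ for $(s,t)\notin V$, and $\neg(E(x,y)\wedge T_s(y)\wedge T_t(x))$ for $(s,t)\notin H$.

The sentence $\beta$ does not depend on the tiling system. It has private unary predicates $I_j,J_j,K_j$ for $j\in\mathbb Z_3$, and is the conjunction of the universal closures of
$$R_1(x,y)\to\bigvee_j\big(I_j(x)\wedge J_j(y)\big),$$
$$J_j(x)\wedge R_2(x,y)\to K_j(y),\qquad I_j(x)\wedge K_j(y)\to R(x,y).$$

Let $\psi$ be $\neg\beta$, conjoined with tautologies mentioning all predicates of $\Sigma$. Then $\varphi,\psi\in\mathrm{FL}^4$, and their shared signature is $\Sigma$.

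The sentence $\beta$ entails
$$\forall u\,v\,x\,\big(R_1(u,v)\wedge R_2(v,x)\to R(u,x)\big),\tag{1}$$
and (A1) contradicts (1). So $\varphi\models\psi$.

### 3.2 If there is no fluted interpolant, there is a tiling

By Lemma 1(c), take $\omega$-saturated $\mathfrak A\models\varphi$ and $\mathfrak B\models\beta$ with the same $\mathrm{FL}(\Sigma)$-theory.

**Step 1: two equivalent elements.** Let $u,v,a_1$ witness the three existential quantifiers of (A1). Choose $u^*,v^*,b$ in $\mathfrak B$ with $uva_1\sim u^*v^*b$. By (1), $R(u^*,b)$ holds.

Now choose $a_0$ in $\mathfrak A$ with $ua_0\sim u^*b$. Then $R(u,a_0)$ holds, so $Z(a_0)$ holds by (A1). Also $a_0\sim b\sim a_1$. Thus
$$a_0\sim a_1,\qquad Z(a_0),\qquad Z'(a_1).$$
The rest of the argument takes place inside $\mathfrak A$.

**Step 2: rows and columns.** Write $\bar x\lhd\bar y$ if $a_0\bar x\sim a_1\bar y$. A *path* is a nonempty tuple whose consecutive entries satisfy $G$. In particular, every single element is a path. Lemma 1 and (A2) give three facts.

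- **(F1)** The empty tuples are related by $\lhd$. If $\bar x\lhd\bar y$, any extension of either side can be matched on the other.
- **(F2)** If $\bar x\lhd\bar y$, then $\bar x\sim\bar y$, and corresponding prefixes are related by $\lhd$. In particular, $\bar x$ is a path iff $\bar y$ is.
- **(F3)** If $\bar x\lhd\bar y$ are paths with $k\le3$ entries, then $X(x_k)\Leftrightarrow X'(y_k)$ for all $X\in\mathcal X$.

For (F3), observe that
$$X(x_k)\iff D_{X,k}(a_0,\bar x)\iff D_{X,k}(a_1,\bar y)\iff X'(y_k).$$

Define
$$L_0=Z^{\mathfrak A},\qquad L_{i+1}=\{y: x\lhd y\text{ for some }x\in L_i\}.$$
We do not need these sets to be disjoint. By (F1) and (F2), a $\sim$-class of elements that meets one $L_i$ meets all of them. Call such a class a *column*.

- **(F4)** If $x$ lies in a column and $C$ is any column, then $G(x,y)$ holds for some $y\in C$.

To see this, choose $z,z^*\in L_0$ with $z\sim x$ and $z^*\in C$. Then $G(z,z^*)$ holds by (A3). Choose $y$ with $zz^*\sim xy$.

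**Step 3: the main induction.**

**Lemma 2.** There are columns $C_0,C_1,\dots$ such that, for every $n$:

(i) if $G(x,y)$, then $x\in L_n\Leftrightarrow y\in L_n$;

(ii) for $x\in C_n$, we have $P(x)\Leftrightarrow x\in L_n$;

(iii) if $n>0$, every $x\in C_n$ has some $y\in C_{n-1}$ with $E(x,y)$.

*Proof.* For $n=0$, (i) follows from (A3). Let $C_0$ be the class of a witness for (A4). All its elements satisfy $O$, so (ii) holds.

Assume (i) and (ii) for $n$. We first prove the following.

> (∗) If $\bar x\lhd\bar y$ are paths with one or two entries, ending in $x$ and $y$, then $x\in L_n\Leftrightarrow y\in L_{n+1}$.

We have $x\sim y$. If their class is not a column, both sides are false. Otherwise use (F4) to fix $d'\in C_n$ with $G(y,d')$.

Consider any paths $\bar u\lhd\bar v$ with one or two entries such that $\bar v$ ends in $y$. Let $u$ be the last entry of $\bar u$. By (F1), choose $d$ with $\bar ud\lhd\bar vd'$. By (F2), these are paths and $d\in C_n$. Applying (i), (ii) and (F3) in turn gives
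$$u\in L_n\iff d\in L_n\iff P(d)\iff P'(d').\tag{2}$$

The last condition does not depend on $\bar u$ or $\bar v$. Apply (2) to all one-entry paths $u\lhd y$, of which there is at least one by (F1). This shows $y\in L_{n+1}\Leftrightarrow P'(d')$. Applying (2) to $\bar x\lhd\bar y$ now proves (∗).

*Proof of (i) for $n+1$.* Suppose $G(y_1,y_2)$, and choose $x_1x_2\lhd y_1y_2$. Then $G(x_1,x_2)$ and $x_1\lhd y_1$. By (∗), (i), and (∗) again,
$$y_1\in L_{n+1}\iff x_1\in L_n\iff x_2\in L_n\iff y_2\in L_{n+1}.$$

*Proof of (ii) and (iii) for $n+1$.* For $y\in C_n$, choose $x\lhd y$. Then $x\in C_n$, so (F3), (ii) and (∗) give
$$P'(y)\iff y\in L_{n+1}\qquad(y\in C_n).\tag{3}$$

Pick an element of $C_n\cap L_{n+1}$. By (3) and (A5), it has a $G$-successor $w$ satisfying $P$. By (i) for $n+1$, we have $w\in L_{n+1}$. So the class of $w$ is a column, which we take as $C_{n+1}$.

By (F4), choose $y^*\in C_n$ with $G(w,y^*)$. Then $y^*\in L_{n+1}$, so $P'(y^*)$ holds by (3). Hence $E(w,y^*)$ holds by (A6).

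Now let $x\in C_{n+1}$ be arbitrary, and choose $y$ with $wy^*\sim xy$. Then $y\in C_n$ and $E(x,y)$, which proves (iii). Finally, (A6), (3) and (i) for $n+1$ give
$$P(x)\iff P'(y)\iff y\in L_{n+1}\iff x\in L_{n+1}.\qquad∎$$

**Step 4: the tiling.** Each set $L_i\cap C_n$ is nonempty. We show that all its elements satisfy the same predicates $T_t$.

Let $x,\tilde x\in L_i\cap C_n$. By (F4), choose $d\in C_i$ with $G(x,d)$. Then choose $\tilde d$ with $xd\sim\tilde x\tilde d$. By Lemma 2, both $d$ and $\tilde d$ lie in $L_i\cap C_i$ and satisfy $P$. So (A7) gives
$$T_t(x)\iff S_t(x,d)\iff S_t(\tilde x,\tilde d)\iff T_t(\tilde x).$$
By (A7), some $T_t$ holds at $x$. Let $\tau(i,n)$ be such a $t$.

If $x\in L_i\cap C_n$ and $x\lhd y$, then $y\in L_{i+1}\cap C_n$, and $T'_{\tau(i,n)}(y)$ holds by (F3). So (A8) gives the vertical condition.

If $x\in L_i\cap C_{n+1}$, then Lemma 2 and (A6) give $y\in L_i\cap C_n$ with $E(x,y)$. So (A8) gives the horizontal condition. Thus $\tau$ tiles $\mathbb N^2$.

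### 3.3 If there is a tiling, there is no AFC interpolant

Let $\tau$ tile $M=\mathbb Z^2$. We build $\mathfrak A\models\varphi$ and $\mathfrak B\models\beta$ on the common domain $M\cup U\cup W$, where $U=\{u_j:j\in\mathbb Z_3\}$ and $W=\{w_j:j\in\mathbb Z_3\}$.

Define a colouring $c$ with values in $\mathbb Z_3$. Put $c(u_j)=c(w_j)=j$. Put $c(i,n)=i$ for $i\in\{0,1\}$, and $c(i,n)=2$ otherwise.

The private predicates of $\mathfrak A$ are
$$Z=\{(0,n):n\in\mathbb Z\},\qquad P=\{(n,n):n\in\mathbb Z\},\qquad T_t=\tau^{-1}(t),$$
and $X'=\{(i+1,n):(i,n)\in X\}$. Those of $\mathfrak B$ are
$$I_j=\{u_j\},\qquad J_j=\{w_j\},\qquad K_j=\{x\in M:c(x)=j\}.$$

The following predicates hold only of tuples from $M$, and are the same in both structures:

- $O((i,n))$ iff $n=0$;
- $G((i,n),(j,l))$ iff $i=j$;
- $E((i,n),(j,l))$ iff $i=j$ and $n=l+1$;
- $S_t((i,n),(j,l))$ iff $\tau(l,n)=t$;
- $D_{X,k}((i_0,n_0),\dots,(i_k,n_k))$ iff $(i_k-i_0,n_k)\in X^{\mathfrak A}$.

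In both structures, put
$$R=\{(u_{c(x)},x):x\in M\},\qquad R_2=\{(w_{c(x)},x):x\in M\}.$$
The only shared predicate on which the structures differ is $R_1$:
$$R_1^{\mathfrak A}=\{(u_j,w_{j+1}):j\in\mathbb Z_3\},\qquad R_1^{\mathfrak B}=\{(u_j,w_j):j\in\mathbb Z_3\}.$$

Clearly $\mathfrak B\models\beta$. In $\mathfrak A$, the elements $u_0,w_1,(1,0)$ witness (A1). For (A2), substitute $i_0=0$ or $i_0=1$ in the definition of $D_{X,k}$. A path that is not inside $M$ has just one entry, and then both sides of each biconditional are false. Axioms (A3)–(A8) follow directly from the definitions, using $P'=\{(n+1,n):n\in\mathbb Z\}$.

Call $U$, $W$ and the sets $\mathbb Z\times\{n\}$ *fibres*. In each structure define the *offset* $\delta(x,y)$ as follows.

- If $x,y\in M$, it is the row of $y$ minus the row of $x$, in $\mathbb Z$.
- Otherwise it is $c(y)-c(x)$, in $\mathbb Z_3$, with one exception: in $\mathfrak A$ we set $\delta(u_i,w_j)=j-i-1$ and $\delta(w_j,u_i)=-(j-i-1)$.

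Offsets have three properties.

1. We have $\delta(x,x)=0$ and $\delta(y,x)=-\delta(x,y)$.
2. For every $x$ and every fibre $F$, the map $y\mapsto\delta(x,y)$ on $F$ is onto the relevant group, $\mathbb Z$ or $\mathbb Z_3$.
3. Whether a tuple satisfies a $\Sigma$-predicate depends only on the fibres of its entries and the offsets of consecutive entries. The rule is the same in both structures.

For property 3, note that $i_k-i_0$ is the sum of the consecutive offsets. Each of $R,R_1,R_2$ says "offset $0$" between the appropriate fibres.

Now replace every element by countably infinitely many indistinguishable copies. This preserves $\varphi$ and $\beta$, which are equality-free. Copies inherit fibres and offsets.

Call $k$-tuples $\bar a$ from $\mathfrak A$ and $\bar b$ from $\mathfrak B$ *matched* if they have the same fibres, the same consecutive offsets, and the same equalities between consecutive entries. Corresponding prefixes of matched tuples are matched. By properties 1 and 3, matched tuples satisfy the same adjacent atoms over $\Sigma\cup\{=\}$.

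For matched $\bar a,\bar b$ there is a bijection $h:A\to B$ such that $\bar ax$ and $\bar b\,h(x)$ are matched for all $x$. If $k=0$, take the identity. Otherwise send $a_k$ to $b_k$, and partition the remaining elements by fibre and by offset from the last entry. By property 2, corresponding parts are countably infinite, so they can be paired off.

By induction on formulas, matched $k$-tuples satisfy the same $\Sigma$-formulas of $\mathrm{AFC}^{[k]}$. In particular, no $\mathrm{AFC}(\Sigma)$ sentence separates $\mathfrak A\models\varphi$ from $\mathfrak B\models\neg\psi$.

This completes the reduction. Interpolant existence for FL is r.e., since we can enumerate candidates and test them. Theorem A(1) follows. ∎

**Corollary 3.**

(a) No computable function of $\varphi,\psi\in\mathrm{FL}^4$ bounds the number of variables needed in a fluted interpolant, when one exists.

(b) Given $\theta\in\mathrm{FL}^4$, a signature $\Sigma$ and a unary predicate $p$, it is undecidable whether $\theta\models\forall x_1(p(x_1)\leftrightarrow\eta)$ for some $\Sigma$-formula $\eta\in\mathrm{FL}^{[1]}$.

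*Proof.* (a) Sentences of $\mathrm{FL}^m$ have quantifier rank at most $m$. So one can compute a finite list containing every $\mathrm{FL}^m(\Sigma)$ sentence up to equivalence. A computable bound would therefore decide interpolant existence.

(b) Take $\theta=(\varphi\wedge\forall x\,p(x))\vee(\beta\wedge\forall x\,\neg p(x))$. A definition $\eta$ gives the interpolant $\exists x_1\eta$. An interpolant, with its variable indices raised by one, is a definition. ∎

## 4. Decidability with three variables

We prove Theorem A(2). Let $\varphi_0=\varphi$ and $\varphi_1=\neg\psi$ be in $\mathrm{FL}^3$, with shared signature $\Sigma$. All their predicates have arity at most three.

**Lemma 4.** If $\varphi,\psi$ have no fluted interpolant, then $\varphi_0,\varphi_1$ have $\Sigma$-bisimilar finite models whose size is bounded by an elementary function of the input length.

The converse is immediate. Bisimilarity of finite structures is decidable in polynomial time here: it is a safety game whose positions need only record the last two entries on each side. So Lemma 4 gives Theorem A(2) by exhaustive search.

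*Proof.* Take disjoint $\omega$-saturated models $\mathfrak A_i\models\varphi_i$ as in Lemma 1(c), both over the joint signature. Every tuple below lies inside one structure. Let $\mathrm{at}(\bar a)$ be the set of predicates, shared or not, that hold of a suffix of $\bar a$.

**Finite data.** For $a,b\in A_i$, define
$$\begin{aligned}
f(a,b)&=\big(i,\ \mathrm{at}(ab),\ \{\mathrm{at}(abc):c\in A_i\}\big),\\
F(a,b)&=\{f(a',b'):a'b'\sim ab\},\\
g(a,b)&=\big(f(a,b),F(a,b)\big),\\
t(a)&=\big(i,\ \mathrm{at}(a),\ \{g(a,c):c\in A_i\}\big),\\
\Lambda(a,b)&=\{(f(a',b'),t(b')):a'b'\sim ab\},\\
\lambda(a,b)&=\big(f(a,b),\ t(b),\ \Lambda(a,b)\big).
\end{aligned}$$
Here $a'b'$ ranges over pairs from either structure.

Call the values $t(a)$ *types* and the values $\lambda(a,b)$ *labels*. Their number is elementarily bounded. A label $\mu=\lambda(a,b)$ determines $f(a,b)$, $g(a,b)$ and $\Lambda(a,b)$, which we write as $f(\mu)$, $g(\mu)$ and $\Lambda(\mu)$. Its *target* is $t(b)$.

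A label $\mu$ is *available* at a type $s$ if $g(\mu)$ belongs to the third component of $s$. When $\mu$ is available at the target of a label $\kappa$, the set
$$\mathrm{Opt}(\kappa,\mu)=\{\mathrm{at}(abc):\lambda(a,b)=\kappa,\ g(b,c)=g(\mu)\}$$
is nonempty.

We need the following exchange property.

> (Ex) If $bc\sim b'c'$ and $g(\mu)=g(b,c)$, there is a label $\mu'$ with $g(\mu')=g(b',c')$ and $\Lambda(\mu')=\Lambda(\mu)$.

Write $\mu=\lambda(d,e)$. Since $f(b',c')\in F(b,c)=F(d,e)$, some pair $d'e'\sim de$ has $f(d',e')=f(b',c')$. Both $F$ and $\Lambda$ are constant on $\sim$-classes. So $\mu'=\lambda(d',e')$ is as required.

**The finite structures.** The elements of $\mathfrak B_i$ are all triples $y=(t_y,p_y,q_y)$ such that:

- $t_y$ is a type from $\mathfrak A_i$;
- $p_y$ assigns to each type $s$ from $\mathfrak A_i$ a label that is available at $s$ and has target $t_y$;
- $q_y$ chooses an element of $\mathrm{Opt}(\kappa,\mu)$ for all labels $\kappa,\mu$ from $\mathfrak A_i$ with $\mu$ available at the target of $\kappa$.

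The choices for $p_y$ are always possible, since $\lambda(a,b)$ is available at $t(a)$ and has target $t(b)$. The size of $B_i$ is elementarily bounded.

Put $\lambda[x,y]=p_y(t_x)$. Interpret the unary predicates on $x$ as $t_x$ prescribes, and the binary predicates on $xy$ as $\lambda[x,y]$ prescribes. Interpret the ternary predicates so that
$$\mathrm{at}(xyz)=q_z(\lambda[x,y],\lambda[y,z]).$$
These prescriptions agree on suffixes, by the definitions of target and of $\mathrm{Opt}$. Since all choice functions occur, we have the following.

> (All) If $\mu$ is available at $t_y$, some $z$ has $\lambda[y,z]=\mu$. Given also $x$ and $\alpha\in\mathrm{Opt}(\lambda[x,y],\mu)$, we can choose $z$ so that in addition $\mathrm{at}(xyz)=\alpha$.

It follows that $\{\mathrm{at}(xyz):z\in B_i\}$ is the third component of $f(\lambda[x,y])$. It also follows that
$$\{f(\lambda[x,y]):y\in B_i\}=\{f(a,b):b\in A_i\}\quad\text{whenever }t_x=t(a).$$
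Moreover, the types $t_x$ are exactly the types from $\mathfrak A_i$. Thus $\mathfrak A_i$ and $\mathfrak B_i$ satisfy the back-and-forth conditions for three rounds in the full signature. Hence $\mathfrak B_i\models\varphi_i$.

**The bisimulation.** Relate tuples of $\mathfrak B_0$ and $\mathfrak B_1$ as follows.

- Relate the empty tuples.
- Relate $x$ and $x'$ if $t_x=t(a)$ and $t_{x'}=t(a')$ for some $a\sim a'$.
- Relate tuples of equal length ending in $xy$ and $x'y'$ if $\Lambda(\lambda[x,y])=\Lambda(\lambda[x',y'])$ and they satisfy the same $\Sigma$-atoms on suffixes.

Labels with the same $\Lambda$ prescribe the same $\Sigma$-atoms. We check the forth condition; the back condition is symmetric. At length $0$ it follows from Lemma 1(b).

At length $1$, let $x,x',a,a'$ be as above, and let $y$ be given. Choose $b$ with $g(a,b)=g(\lambda[x,y])$, and then $b'$ with $ab\sim a'b'$. By (Ex), some label available at $t(a')$ has the same $\Lambda$ as $\lambda[x,y]$. By (All), it is $\lambda[x',y']$ for some $y'$.

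At length at least $2$, let the tuples end in $xy$ and $x'y'$, and let $z$ be given. There are $a,b,c$ with
$$\mathrm{at}(xyz)=\mathrm{at}(abc),\qquad\lambda(a,b)=\lambda[x,y],\qquad g(b,c)=g(\lambda[y,z]).$$
The first two components of $\lambda[x',y']$ form an element of its third component, which is $\Lambda(a,b)$. So $\lambda[x',y']=\lambda(a',b')$ for some $a'b'\sim ab$.

Choose $c'$ with $abc\sim a'b'c'$. By (Ex), there is $\mu'$ with $g(\mu')=g(b',c')$ and $\Lambda(\mu')=\Lambda(\lambda[y,z])$. This label is available at $t(b')=t_{y'}$, and $\mathrm{at}(a'b'c')\in\mathrm{Opt}(\lambda[x',y'],\mu')$. By (All), some $z'$ has $\lambda[y',z']=\mu'$ and $\mathrm{at}(x'y'z')=\mathrm{at}(a'b'c')$. The extended tuples are related. ∎

## 5. Uniform interpolants and second-order quantifier elimination

We prove Theorem B. Having a uniform interpolant is a $\Sigma^0_2$ property, because fluted entailment is decidable. For hardness we let private predicates guess a defect in a computation. This device is familiar from work on conservative extensions [10].

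Consider a deterministic non-halting Turing machine, started at the left end of a blank one-way tape, with a distinguished state $q$. Let $Q$ be the set of times at which it is in state $q$. Finiteness of $Q$ is $\Sigma^0_2$-hard, by reduction from finiteness of r.e. sets [15]: enumerate the set, and enter $q$ once for each new element.

Let $\mathfrak G_n$ have domain $\{0,\dots,n\}$, with the natural relations $<$, $S$ (successor), $\mathit{First}$ and $\mathit{Last}$. It also has relations $C_a(t,i)$, meaning that cell $i$ has content $a$ at time $t$. A content includes the state if the head is on that cell. Let $\Sigma$ be this signature.

An *inflation* of $\mathfrak G_n$ is a structure with a surjection onto $\mathfrak G_n$ that preserves and reflects all relations. The inflations of $\mathfrak G_n$ are defined by a sentence $\gamma_n\in\mathrm{FL}(\Sigma)$, as follows. The condition "the longest $S$-path from $x$ has $n-i$ edges" is a fluted formula $h_i(x)$. Let $\gamma_n$ say that $h_0,\dots,h_n$ partition the domain into nonempty sets, and that all relations on and between these sets are as in $\mathfrak G_n$.

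Write $x\approx y$ for $\neg(x<y)\wedge\neg(y<x)$. Let $\theta_\forall$ be a universal equality-free first-order sentence stating the following.

- The relation $\approx$ is a congruence, and $<$ is a strict linear order modulo $\approx$.
- If $S(x,y)$, then $x<y$ with nothing between them. Nothing lies below a $\mathit{First}$ element or above a $\mathit{Last}$ element.
- Every pair has exactly one content, and $\mathit{First}$ rows carry the initial configuration.
- Rows related by $S$ obey the local transition rules. A $\mathit{First}$ cell is the left end of the tape, and a $\mathit{Last}$ cell is treated as having a blank right neighbour.
- No state other than $q$ occurs in a $\mathit{Last}$ row.

Put
$$\theta_\exists=\exists x\,\mathit{First}(x)\wedge\forall x\big(\mathit{Last}(x)\vee\exists y\,S(x,y)\big).$$

Consider a model of $\theta_\forall\wedge\theta_\exists$ with no infinite $S$-path. Following $S$ from a $\mathit{First}$ element leads to a $\mathit{Last}$ element and visits every $\approx$-class. The contents are then determined row by row, since the head cannot pass cell $n$ in $n$ steps. Hence these models are exactly the inflations of the structures $\mathfrak G_n$ with $n\in Q$.

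Write $\neg\theta_\forall$ as $\exists z_1\cdots z_r\,\eta$, with $\eta$ in disjunctive normal form. Take fresh unary predicates $X_1,\dots,X_r$. Obtain $\eta^*$ from $\eta$ by replacing each binary literal $\ell(z_i,z_j)$, including those with $i=j$, by
$$\forall x\big(X_i(x)\to\forall y(X_j(y)\to\ell(x,y))\big),$$
and each unary literal $\ell(z_i)$ by $\forall x(X_i(x)\to\ell(x))$.

Let $\zeta=\eta^*\wedge\bigwedge_i\exists x\,X_i(x)$. Then $\exists\bar X\zeta$ is equivalent to $\neg\theta_\forall$. For one direction use singletons, and for the other pick one element from each $X_i$.

With one more fresh unary predicate $Y$, define the $\mathrm{FL}^2$ sentence
$$\varphi=\neg\theta_\exists\ \vee\ \zeta\ \vee\ \Big(\exists x\,Y(x)\wedge\forall x\big(Y(x)\to\exists y(S(x,y)\wedge Y(y))\big)\Big).$$
We have shown that
$$\exists\bar X\,\exists Y\,\varphi\ \equiv\ \bigwedge_{n\in Q}\neg\gamma_n.$$

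If $Q$ is finite, the right side is a fluted sentence. It is both a first-order equivalent and a uniform $\Sigma$-interpolant.

Suppose $Q$ is infinite and $\chi$ is either a first-order equivalent or a uniform $\Sigma$-interpolant. Then $\varphi\models\chi$, and $\mathfrak G_n\models\neg\chi$ for every $n\in Q$. By compactness, $\neg\chi$ has a model with an infinite $S$-path. That model expands to a model of $\varphi$, a contradiction. ∎

## 6. The exact complexity of satisfiability

The upper bound in Theorem C is from [12]. We prove the lower bound.

Fix $k=m-2\ge1$. Given $n\ge1$, put $N_1=2^n$ and $N_{j+1}=2^{N_j}$. Write $[N]=\{0,\dots,N-1\}$.

As in [12], a number in $[N_{j+1}]$ has its bit positions named by elements carrying numbers in $[N_j]$, and its bits can be read from the left or from the right. The construction in [12] compares numbers for equality, at a cost of two variables per level.

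We base the recursion on *inequality* instead. A tuple stores a position at which two numbers differ. The two bits at that position are then checked in separate sentences, each using only one extra variable.

### 6.1 Registers and tests

A *register* $X$ of level $j$ and arity $r$ is meant to assign a number $X(\bar x)\in[N_j]$ to every $r$-tuple. For each $j\le k$ we fix a unary register $e_j$ of level $j$.

A register of level $1$ consists of $r$-ary predicates $X[0],\dots,X[n-1]$, its bits. A register of level $j+1$ consists of two $(r+1)$-ary predicates, with intended meaning
$$X^L(w,\bar x)\iff X^R(\bar x,w)\iff\text{bit number }e_j(w)\text{ of }X(\bar x)\text{ is }1.\tag{4}$$

Let $X,Y$ be registers of the same level, and let $l$ be at least as large as their arities. An *inequality test* is an $l$-ary predicate $\mathrm{Ne}_{X,Y}(\bar x)$. It is meant to say $X(\bar p)\ne Y(\bar s)$, where $\bar p$ is the prefix and $\bar s$ the suffix of $\bar x$ of the appropriate lengths. Its level is that of $X$ and $Y$. Tests of different arities are different predicates.

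Whenever a register or test is used, we add its axioms below, recursively.

**(B1) Registers of level $j+1$.**
$$\forall w\,\bar x\,w'\,\big[\mathrm{Ne}_{e_j,e_j}(w,\bar x,w')\vee\big(X^L(w,\bar x)\leftrightarrow X^R(\bar x,w')\big)\big].$$

**(B2) Inequality tests of level $1$.** Take fresh $l$-ary predicates $Q_0,\dots,Q_{n-1}$. Add the universal closures of
$$\mathrm{Ne}_{X,Y}(\bar x)\to\bigvee_iQ_i(\bar x),\qquad Q_i(\bar x)\to\big(X[i](\bar p)\leftrightarrow\neg Y[i](\bar s)\big).$$

**(B3) Inequality tests of level $j+1$.** Take a fresh $l$-ary register $W$ of level $j$ and a fresh $l$-ary predicate $Q$. Add
$$\forall w\,\bar x\,\big[\mathrm{Ne}_{X,Y}(\bar x)\to\mathrm{Ne}_{e_j,W}(w,\bar x)\vee\big(X^L(w,\bar p)\leftrightarrow Q(\bar x)\big)\big],$$
$$\forall\bar x\,w\,\big[\mathrm{Ne}_{X,Y}(\bar x)\to\mathrm{Ne}_{W,e_j}(\bar x,w)\vee\big(Y^R(\bar s,w)\leftrightarrow\neg Q(\bar x)\big)\big].$$

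**(B4) Equality tests.** For unary registers $X,Y$ of the same level, an *equality test* is a binary predicate $\mathrm{Eq}_{X,Y}$. At level $1$, add for each $i$
$$\forall x\,y\,\big[\mathrm{Eq}_{X,Y}(x,y)\to\big(X[i](x)\leftrightarrow Y[i](y)\big)\big].$$
At level $j+1$, add
$$\forall w\,x\,y\,w'\,\big[\mathrm{Eq}_{X,Y}(x,y)\to\mathrm{Ne}_{e_j,e_j}(w,x,y,w')\vee\big(X^L(w,x)\leftrightarrow Y^R(y,w')\big)\big].$$
The axioms of a test never use an equality test of lower level.

**(B5) Counters.** Define unary predicates $\mathrm{Zero}_j$ by
$$\forall x\Big[\mathrm{Zero}_1(x)\leftrightarrow\bigwedge_i\neg e_1[i](x)\Big],\qquad\forall x\big[\mathrm{Zero}_{j+1}(x)\leftrightarrow\forall w\,\neg e_{j+1}^R(x,w)\big].$$

A *counter* is a unary register $e$ together with two further unary registers of the same level: its successor $e^+$ and its carry $c$. Write $\oplus$ for exclusive or. At level $1$, add the universal closures of
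$$c[0](x),\qquad c[i+1](x)\leftrightarrow c[i](x)\wedge e[i](x),\qquad e^+[i](x)\leftrightarrow e[i](x)\oplus c[i](x).$$
At level $j+1$, add
$$\forall x\,w\,\big[\mathrm{Zero}_j(w)\to c^R(x,w)\big],$$
$$\forall w\,x\,w'\,\big[\mathrm{Zero}_j(w')\vee\mathrm{Ne}_{e_j^+,e_j}(w,x,w')\vee\big(c^R(x,w')\leftrightarrow c^L(w,x)\wedge e^L(w,x)\big)\big],$$
$$\forall x\,w\,\big[(e^+)^R(x,w)\leftrightarrow e^R(x,w)\oplus c^R(x,w)\big].$$

**(B6) All values occur.** For each $j\le k$, make $e_j$ a counter and add $\forall x\exists y\,\mathrm{Eq}_{e_j^+,e_j}(x,y)$.

### 6.2 Correctness

**Lemma 5.** In every model of these axioms, the following hold at each level $j\le k$.

(a) Every register denotes a function into $[N_j]$, whose bits are given by its predicates as intended.

(b) Every true inequality test implies its intended inequality. Every true equality test implies its intended equality.

(c) $\mathrm{Zero}_j(x)$ holds iff $e_j(x)=0$. Every counter satisfies $e^+(x)=e(x)+1\bmod N_j$.

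(d) The function $e_j$ is onto $[N_j]$.

*Proof.* At every level, (d) follows from (b), (c) and (B6): the range of $e_j$ is nonempty and closed under successor modulo $N_j$. At level $1$, (a)–(c) are immediate. Assume the lemma at level $j$. We prove (a)–(c) at level $j+1$.

(a) If $e_j(w)=e_j(w')$, the test in (B1) is false. So $X^L(w,\bar x)$ and $X^R(\bar x,w')$ agree. Their common truth value therefore depends only on $\bar x$ and $e_j(w)$. Every position occurs, by (d). Hence (4) defines a unique number.

(b) Suppose $\mathrm{Ne}_{X,Y}(\bar x)$ holds. By (d), choose $w$ with $e_j(w)=W(\bar x)$. Both lower-level tests in (B3) are then false. So $X(\bar p)$ and $Y(\bar s)$ differ at position $W(\bar x)$. For equality tests, apply (B4) with $w=w'$ at every position.

(c) The claim about $\mathrm{Zero}_{j+1}$ follows from (a). The first counter axiom of level $j+1$ sets carry bit $0$ to $1$. For $i+1<N_j$, choose $w,w'$ with $e_j(w)=i$ and $e_j(w')=i+1$. The second axiom then gives the usual carry rule at position $i+1$. The third gives the bits of the successor. ∎

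**Lemma 6.** Take any domain and any values for the counters $e$, such that each $e_j$ is onto $[N_j]$. This assignment extends to a model of the axioms in which every test holds exactly when its intended condition holds.

*Proof.* Give successor registers, carry registers and the predicates $\mathrm{Zero}_j$ their arithmetical values. Then treat the tests from the highest level down, interpreting each exactly.

In (B3), let $W(\bar x)$ be a position at which the two numbers differ, or $0$ if there is none. Let $Q(\bar x)$ be the bit of $X(\bar p)$ at that position. In (B2), let $Q_i$ say that the numbers differ at position $i$. Interpret all bit predicates as intended. Each axiom is then a true statement about binary expansions, except (B6), which holds because $e_j$ is onto. ∎

**Lemma 7.** Counting all recursively generated axioms:

- a register of level $j$ and arity $r$ needs at most $r+j$ variables;
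- an inequality test of level $j$ and arity $l$ needs at most $l+j-1$;
- a counter or equality test of level $j$ needs at most $j+2$.

*Proof.* The bounds are clear at level $1$. Assume them at level $j$.

Axiom (B1) uses a level-$j$ test of arity $r+2$, which needs $r+j+1$ variables. Axiom (B3) uses a level-$j$ register of arity $l$ and level-$j$ tests of arity $l+1$. Each of these needs at most $l+j$ variables.

Axioms (B4) and (B5) use unary registers of level at most $j+1$, and level-$j$ inequality tests of arity at most $4$. These need at most $j+3$ variables. ∎

In the purely universal axioms, every atom is applied to a contiguous block of variables. The other axioms are already fluted. For fixed $k$, the recursion generates a bounded number of registers and tests, and the conversion into clauses from Section 2 takes polynomial time.

### 6.3 The reduction

The following problem is $k$-NExpTime-hard, by the standard encoding of Turing machines on tori [4, Theorem 6.1.2]. We are given a tiling system $(T,H,V)$, a nonempty word $t_0\cdots t_{d-1}$ over $T$, and $n\ge d$ in unary. The question is whether the $N_k\times N_k$ torus has a tiling with this word in consecutive cells of a row.

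Let $a=e_k$, and let $b$ be a second counter of level $k$. They give the horizontal and vertical coordinates. Write
$$\mathrm{Right}=\mathrm{Eq}_{a^+,a}\wedge\mathrm{Eq}_{b,b},\qquad\mathrm{Up}=\mathrm{Eq}_{a,a}\wedge\mathrm{Eq}_{b^+,b}.$$
Take fresh unary predicates $T_t$ and $I_0,\dots,I_{d-1}$. To the axioms above, add the universal closures of:

- $\exists y\,\mathrm{Right}(x,y)$, $\ \exists y\,\mathrm{Up}(x,y)$, and $\bigvee_tT_t(x)$;
- $\mathrm{Ne}_{a^+,a}(x,y)\vee\mathrm{Ne}_{b,b}(x,y)\vee\neg T_s(x)\vee\neg T_t(y)$, for $(s,t)\notin H$;
- $\mathrm{Ne}_{a,a}(x,y)\vee\mathrm{Ne}_{b^+,b}(x,y)\vee\neg T_s(x)\vee\neg T_t(y)$, for $(s,t)\notin V$;
- $\exists x\,I_0(x)$, and $I_i(x)\to T_{t_i}(x)$ for $i<d$;
- $I_i(x)\to\exists y(\mathrm{Right}(x,y)\wedge I_{i+1}(y))$, for $i<d-1$.

By Lemma 7, the conjunction lies in $\mathrm{FL}^{k+2}=\mathrm{FL}^m$. It is computable in polynomial time.

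Suppose a suitable tiling exists. Take the torus as the domain, let $a,b$ be the coordinates, and put $e_j=a\bmod N_j$. Interpret the $T_t$ by the tiling and the $I_i$ by an occurrence of the word. Lemma 6 gives a model.

Conversely, take any model. By Lemma 5, every pair of coordinates is carried by some element. There are also elements satisfying $I_0,\dots,I_{d-1}$ in consecutive cells of a row. Choose one representative for each cell, including these elements. Give each cell a tile that holds at its representative, using $t_i$ for the element chosen for $I_i$.

For representatives of neighbouring cells, both relevant inequality tests are false by Lemma 5(b). So the horizontal and vertical conditions hold, and we have the required tiling. This proves Theorem C. ∎

For background on the fluted fragment and its origin in Quine's work, see [11, 13].
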